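\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\tmin}{\tau_{\min}}

\begin{document}
\title{A Short Proof of the Characterization of Networks That Exclude
Braess's Paradox in Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Excluding Braess's Paradox in Flows Over Time}
\institute{}
\maketitle

\begin{abstract}
Chen, Deng and Wang (2026) proved that a network is immune to Braess's paradox
for Nash flows over time exactly when it is a \emph{chain of bipolar
pseudo-arborescences} (\emph{BPAs}), as conjectured by Macko et al.\ (2013). We
give a short proof of this theorem. After a shift of the clock on each edge, a
BPA is a tree of queues with no transit times, and two inductions on this tree
bound the arrival rate from below and from above. The two bounds determine the
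maximum latency, without any description of how the equilibrium evolves.

The argument applies to every Nash flow, and the inflow rate need not be
monotone: it only has to converge to its supremum. We also prove the converse
directly for each such inflow, and we derive from the same two bounds the
monotonicity theorem of Chen, Deng and Wang for chains of BPAs.
\end{abstract}

\section{Introduction}

Traffic takes time to cross a network, and the delay that a traveler meets
depends on the queues left by earlier travelers. Flows over time, introduced by
Ford and Fulkerson~\cite{FF}, account for the first effect, and the bottleneck
model of Vickrey~\cite{Vickrey} adds the second. When every particle takes a
quickest route in this model, the outcome is a \emph{Nash flow over time}. Koch
and Skutella~\cite{KS} described the derivatives of these equilibria by thin
flows. Cominetti, Correa and Larr\'e~\cite{CCL} proved existence and uniqueness
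results, and Cominetti, Correa and Olver~\cite{CCO} determined the long-term
behavior under constant inflow.

\emph{Braess's paradox}~\cite{Braess} occurs when deleting edges improves the
equilibrium. Macko, Larson and Steskal~\cite{MLS} studied it for the maximum
latency of a Nash flow over time. They found three small networks whose presence
allows the paradox, and conjectured that there is no other obstruction. Chen,
Deng and Wang~\cite{CDW} proved the conjecture and identified the immune networks
as the chains of BPAs. Their proof decomposes a series-parallel network into
shortest-path flows, shows that the numerical data and the rightmost minimum cuts
of the decomposition are canonical, and then follows these cuts through the
phases of the equilibrium by means of thin flows. More recently, Dahlmeier et
al.~\cite{DPRS} expressed the steady-state latency of a series-parallel network
with generic capacities in terms of static flows. That result does not control
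the latency before the steady state, which is the issue here.

A related question is the \emph{monotonicity conjecture} of Correa, Cristi and
Oosterwijk~\cite{CCOo}: injecting a fixed volume faster should not postpone the
arrival of its last particle. It was proved for chains of parallel paths
in~\cite{CCOo} and for chains of BPAs in~\cite{CDW}. As reported in~\cite{DPRS},
it has since been disproved for general networks.

\paragraph{Our contribution.}
We give a simpler proof of the characterization in~\cite{CDW}. For a BPA, let
$C(L)$ be the static capacity of its paths of length at most $L$. The proof rests
on two facts (Lemma~\ref{lem:key}).
\begin{itemize}
\item While the latency is above $L$, flow arrives at rate at least $C(L)$.
\item While the latency is below $L$, and provided it has never exceeded $L$,
flow arrives at rate at most the left limit $C(L-)$.
\end{itemize}
Take the least $L$ for which $C(L)$ reaches the peak inflow rate. By the first
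fact the latency never exceeds $L$. By the second it eventually equals $L$, and
the BPA passes on an inflow of the same kind as it received. So the maximum
latency of a chain is the sum of these thresholds, and deleting edges cannot
lower a threshold.

The proof uses no series-parallel theory, flow decomposition algorithm, cuts,
thin flows or uniqueness theorem. Apart from the existence of equilibria, the
only result we quote is the basic cumulative-flow identity for Nash flows
(Lemma~\ref{lem:ccl}). The conclusion is somewhat stronger than in~\cite{CDW},
since equilibria need not be right-continuous and the inflow need not be
monotone. We also include a direct proof of the converse for each fixed inflow,
and a short proof of the monotonicity theorem.

The class of BPAs, the two theorems and the plan of treating a chain block by
block are due to~\cite{CDW}. Our example for the converse adapts the three-vertex
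example of~\cite{MLS}. Shifting clocks by distances is a familiar device for flows
over time (see, e.g.,~\cite{HHS}), and Lemma~\ref{lem:over} is a busy-period
argument of the kind used in network calculus~\cite{LT}.

\paragraph{Paper organization.}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:topo} describes chains of
BPAs and defines the function $C$. Section~\ref{sec:nash} proves the
characterization; the immunity proof consists of Sections~\ref{sub:profile},
\ref{sub:block} and~\ref{sub:chain}. Section~\ref{sec:mono} treats monotonicity,
and Section~\ref{sec:con} closes with a remark on the method.

\section{Preliminaries}\label{sec:pre}

\subsection{Flow Model}

Let $G=(V,E)$ be a finite directed graph, possibly with parallel edges, with a
source $s$ and a sink $t\ne s$. Paths are simple, and $P[u,v]$ is the part of a
path $P$ from $u$ to $v$. As in~\cite{CDW}, $G$ is \emph{irredundant}: every
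vertex and edge lies on an $s$-$t$ path. An \emph{$s$-$t$ subgraph} is a nonempty
union of $s$-$t$ paths. We write $\delta^-(v)$ and $\delta^+(v)$ for the sets of
edges into and out of $v$. Each edge has a capacity $c_e>0$ and a length
$\tau_e\ge0$, and $\tmin$ is the least length $\tau(P)$ of an $s$-$t$ path $P$.
As in~\cite{CCL}, cycles have positive length. This is automatic for chains of
BPAs, which are acyclic.

Time ranges over $\R$. All rates are measurable, nonnegative, zero at negative
times, and identified when they agree almost everywhere (a.e.). The \emph{inflow}
at $s$ is a bounded rate $\mu(\theta)$. A flow over time assigns to each edge an
inflow rate $f_e^+$ and an outflow rate $f_e^-$, with integrals $F_e^+$ and
$F_e^-$ from time $0$. Flow is conserved at each $v\notin\{s,t\}$, and
$\sum_{e\in\delta^+(s)}f_e^+=\mu$. The queue
$z_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)$ is nonnegative, and a.e.
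\[
f_e^-(\theta+\tau_e)=
\begin{cases}
c_e&\text{if }z_e(\theta)>0,\\
\min\{f_e^+(\theta),c_e\}&\text{if }z_e(\theta)=0.
\end{cases}
\]
A particle that enters $e$ at time $\theta$ leaves it at time
$T_e(\theta)=\theta+z_e(\theta)/c_e+\tau_e$. The function $T_e$ is nondecreasing
and Lipschitz. The \emph{arrival rate} is $\nu=\sum_{e\in\delta^-(t)}f_e^-$, and
we put
\[
U(\theta)=\int_0^\theta\mu,\qquad A(\theta)=\int_0^\theta\nu .
\]

We use two standard properties of a Lipschitz function $h$. First, $h'=0$ a.e.\ on
each level set of $h$. Second, if $h\le0$ at the start of an interval and
$h'\le0$ a.e.\ on the part of the interval where $h>0$, then $h\le0$ on the whole
interval. The first property, applied to $z_e$, gives
$f_e^-(\theta+\tau_e)=f_e^+(\theta)$ a.e.\ where $z_e(\theta)=0$.

\subsection{The Nash Flow and Braess's Paradox}

The \emph{label} $l_v(\theta)$ is the earliest time at which a particle leaving
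$s$ at time $\theta$ can reach $v$. Thus $l_s(\theta)=\theta$ and
$l_w(\theta)=\min_{e=vw}T_e(l_v(\theta))$ for $w\ne s$. Each label is a
nondecreasing Lipschitz map of $\R$ onto $\R$. We write $l=l_t$ and call
\[
D(\theta)=l(\theta)-\theta
\]
the \emph{latency}. It is at least $\tmin$, with equality for all sufficiently
negative $\theta$.

An edge $e=vw$ is \emph{active} at $\theta$ if $l_w(\theta)=T_e(l_v(\theta))$, and
a path is active if all its edges are. The active edges contain no cycle. A
particle following an active $s$-$t$ path reaches each of its vertices $v$ at
time $l_v(\theta)$, so the path has length at most $D(\theta)$. The flow is a
\emph{Nash flow} if, for each $e=vw$, the rate $f_e^+$ vanishes a.e.\ on
$\{l_v(\theta)\mid e\text{ is not active at }\theta\}$. Nash flows exist for
piecewise-constant inflows~\cite[Theorem~5]{CCL}.

\begin{lemma}[{\cite[Theorem~1 and Definition~2]{CCL}}; see also \cite{KS}]
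\label{lem:ccl}
In a Nash flow,
\[
x_e(\theta):=F_e^+(l_v(\theta))=F_e^-(l_w(\theta))
\qquad\text{for all }e=vw\text{ and all }\theta .
\]
The vector $x(\theta)$ is a static $s$-$t$ flow of value $U(\theta)$. For almost
every $\theta$, its derivative $x'(\theta)$ is a static $s$-$t$ flow of value
$\mu(\theta)$ that is zero on the edges not active at $\theta$.
\end{lemma}

Here static flows are not required to respect capacities. Summing over the edges
into $t$ gives
\begin{equation}\label{eq:fifo}
A(l(\theta))=U(\theta)\qquad\text{for all }\theta .
\end{equation}

The \emph{social cost} of a Nash flow is $\sup_{\theta\ge0}D(\theta)$. The graph
$G$ \emph{admits Braess's paradox} for the inflow $\mu$ if, for some $c$ and
$\tau$, a Nash flow on an $s$-$t$ subgraph has smaller social cost than a Nash
flow on $G$. Our results hold for all Nash flows, so it does not matter which
ones are compared.

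\begin{definition}
An inflow \emph{settles at} $\bmu\in(0,\infty)$ if $\mu(\theta)\le\bmu$ for all
$\theta$ and $\mu(\theta)\to\bmu$ as $\theta\to\infty$.
\end{definition}

This includes the inflows for which the paradox is studied in~\cite{CDW}, namely
the nondecreasing piecewise-constant ones with maximum $\bmu$.

\subsection{Conjecture}

Consider the following three graphs.
\begin{itemize}
\item $M_1$ has edges $au$, $ab$ and two parallel edges $ub$.
\item $M_2$ has edges $au$, $ab$, $wb$ and two parallel edges $uw$.
\item $M_3$, the Wheatstone network, has edges $au$, $ab$, $ub$, $uw$, $bw$.
\end{itemize}
A graph is a \emph{topological minor} of $G$ if some subdivision of it is a
subgraph of $G$. Macko et al.~\cite{MLS} conjectured that, under constant inflow,
$G$ admits the paradox exactly when one of $M_1,M_2,M_3$ is a topological minor
of $G$. This is contained in Theorem~\ref{thm:main} below.

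\section{Topological Characterizations}\label{sec:topo}

\begin{definition}[\cite{CDW}]
An irredundant $s$-$t$ graph is a \emph{bipolar pseudo-arborescence}
(\emph{BPA}) if all its vertices other than $s$ and $t$ have out-degree one. A
\emph{chain of BPAs} is a series composition of BPAs $B_1,\dots,B_k$ with
$k\ge1$. We call these its \emph{blocks}, and write $s_{i-1}$ and $s_i$ for the
source and sink of $B_i$.
\end{definition}

\subsection{Equivalent Graphical Description}

A \emph{fork} in $G$ consists of an $s$-$t$ path $Q$, an $a$-$b$ path $R$ and a
$u$-$w$ path $S$. Here $a,u,b,w$ lie on $Q$, with $a$ before $u$, and with $b$
and $w$ after $u$ (possibly $b=w$). The paths $R$ and $S$ share no edge or inner
vertex with $Q$ or with each other. The equivalence of (a) and (b) below is
from~\cite{CDW}; we prove it without series-parallel graphs.

\begin{lemma}\label{lem:fork}
The following are equivalent: (a) $G$ is a chain of BPAs; (b) none of
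$M_1,M_2,M_3$ is a topological minor of $G$; (c) $G$ contains no fork.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). A subdivision of $M_i$ is $2$-connected as an undirected
graph, so it would lie in one block. It has two vertices of out-degree two,
whereas a BPA has at most one vertex of out-degree above one.

(b)$\Rightarrow$(c). A fork contains a subdivision of $M_1$, $M_2$ or $M_3$
according as $w$ equals, precedes or follows $b$ on $Q$.

(c)$\Rightarrow$(a). Call a vertex \emph{polar} if it is on every $s$-$t$ path. A
polar vertex $p$ cannot precede a vertex $v$ on one $s$-$t$ path $P$ and follow it
on another, $P'$, because the walk $P'[s,v]P[v,t]$ would avoid $p$.

Suppose that a non-polar vertex $v$ has two outgoing edges, lying on $s$-$t$ paths
$Q$ and $P$. Let $u$ be the last vertex of $P$ that is on $Q[s,v]$. Either $u=v$,
or $u$ precedes $v$ on $Q$ and follows it on $P$. In both cases $u$ is not polar,
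and $Q$ and $Q'=Q[s,u]P[u,t]$ are $s$-$t$ paths that agree up to $u$ and leave it
by different edges. Take an $s$-$t$ path $W$ avoiding $u$. Let $a$ be its last
vertex on $Q[s,u]$, and let $b$ be its next vertex on $Q\cup Q'$. Exchanging $Q$
and $Q'$ if necessary, assume that $b$ is on $Q$. Let $w$ be the first vertex of
$Q'$ after $u$ that is on $Q$. Then $Q$, $W[a,b]$ and $Q'[u,w]$ form a fork,
contrary to (c).

So every non-polar vertex has out-degree one. The polar vertices
$s=s_0,\dots,s_k=t$ occur in the same order on all $s$-$t$ paths. Let $B_i$ be the
union of the portions of these paths from $s_{i-1}$ to $s_i$. A non-polar vertex
determines the next polar vertex, so it lies in only one $B_i$. Hence the $B_i$
are BPAs and $G$ is their series composition.\qed
\end{proof}

\subsection{The Capacity Profile}\label{sub:profile}

Let $B$ be a BPA. Each edge $e$ is the first edge of exactly one path to $t$; let
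$d_e$ be the length of this path. The \emph{children} of an edge $e=vw$ are the
edges into $v$. Since $B$ is acyclic, we can argue by induction from children to
parents, starting with the edges that leave $s$.

For $L\in\R$ and $e=vw$, define
\begin{equation}\label{eq:rec}
\rho_e=
\begin{cases}
\infty&\text{if }v=s\text{ and }d_e\le L,\\
0&\text{if }v=s\text{ and }d_e>L,\\
\sum_{e'\in\delta^-(v)}r_{e'}&\text{if }v\ne s,
\end{cases}
\qquad r_e=\min\{c_e,\rho_e\},\qquad C(L)=\sum_{e\in\delta^-(t)}r_e .
\end{equation}
The \emph{profile} $C$ is a nondecreasing, right-continuous step function. It
jumps only at lengths of $s$-$t$ paths and is positive exactly for $L\ge\tmin$.
Its left limit $C(L-)$ is given by the same recursion with the conditions $d_e<L$
and $d_e\ge L$ in the first two cases.

For $\bmu>0$, the \emph{threshold} of $B$ and that of a chain $G$ are
\[
\lambda(B,\bmu)=\min\{L\mid C(L)\ge\bmu\},\qquad
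\lambda(G,\bmu)=\sum_{i=1}^k\lambda(B_i,\bmu),
\]
where $\min\emptyset=\infty$. An $s$-$t$ subgraph $H$ of $G$ is a chain with blocks
$H\cap B_i$. Deleting edges has the same effect on~\eqref{eq:rec} as setting their
capacities to zero, so it cannot increase a profile. Therefore
\begin{equation}\label{eq:sub}
\lambda(G,\bmu)\le\lambda(H,\bmu).
\end{equation}

\section{Nash Flow Dynamics}\label{sec:nash}

\subsection{Flows in a Single Block}\label{sub:block}

Fix a Nash flow on a BPA, with an arbitrary inflow. We shift the clock on each
edge $e$ by $d_e$:
\[
g_e^+(\xi)=f_e^+(\xi-d_e),\qquad
g_e^-(\xi)=f_e^-(\xi-d_e+\tau_e),\qquad
y_e(\xi)=z_e(\xi-d_e).
\]
A child $e'$ of $e$ has $d_{e'}=\tau_{e'}+d_e$, so the lengths disappear from the
dynamics. Almost everywhere,
\begin{gather*}
g_e^+=\sum_{e'\in\delta^-(v)}g_{e'}^-\quad(e=vw,\ v\ne s),\qquad
\nu=\sum_{e\in\delta^-(t)}g_e^-,\\
y_e'=g_e^+-g_e^-,\qquad g_e^-\le c_e,\qquad
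g_e^-=\begin{cases}c_e&\text{if }y_e>0,\\ g_e^+&\text{if }y_e=0.\end{cases}
\end{gather*}
Call $e$ \emph{busy} at $\xi$ if $y_e(\xi)>0$. Call an $s$-$t$ path $P$
\emph{clear} at $\xi$ if none of its edges is busy at $\xi$. Equivalently, a
particle that enters $P$ at time $\xi-\tau(P)$ never waits, and so reaches $t$ at
time $\xi$.

\begin{lemma}\label{lem:key}
Fix $L\in\R$. For almost every $\theta$:
\begin{itemize}
\item[(i)] if $D(\theta)>L$, then $\nu(\theta+L)\ge C(L)$;
\item[(ii)] if $D(\theta)<L$ and $D\le L$ on $(-\infty,\theta]$, then
$\nu(\theta+L)\le C(L-)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\xi=\theta+L$. No path $P$ with $\tau(P)\le L$ is clear at $\xi$, since
otherwise $l(\theta)\le l(\xi-\tau(P))\le\xi$. We show by induction that
\begin{center}
$g_e^-(\xi)\ge r_e$ whenever no edge after $e$ on its path to $t$ is busy at
$\xi$.
\end{center}
If $e$ is busy, then $g_e^-(\xi)=c_e\ge r_e$. If $e$ is not busy and leaves $s$,
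then its path is clear, so $d_e>L$ and $r_e=0$. In the remaining case the
induction hypothesis applies to the children of $e$, and
$g_e^-(\xi)=g_e^+(\xi)\ge\rho_e\ge r_e$. Summing over $\delta^-(t)$ proves (i).

(ii) Let $T\le\infty$ be such that $D\le L$ on $(-\infty,T)$, and take $T$ maximal;
if there is no such $T$, there is nothing to prove. We consider only times
$\xi<T+L$, and take $\rho_e,r_e$ from the recursion for $C(L-)$. Call an $s$-$t$
path \emph{long} if its length is at least $L$, and \emph{fed} at $\xi$ if its
first edge $e$ has $g_e^+(\xi)>0$.

Suppose that a long path $P$ is fed at $\xi$, and let $\vartheta=\xi-\tau(P)<T$.
Outside a null set of times, $x'(\vartheta)$ is positive on the first edge of $P$.
The inner vertices of $P$ have out-degree one, so $x'(\vartheta)$ is positive on
all of $P$, and $P$ is active at $\vartheta$ by Lemma~\ref{lem:ccl}. Hence
$L\le\tau(P)\le D(\vartheta)\le L$, and equality holds throughout. Thus, for
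almost every $\xi$,
\begin{equation}\label{eq:long}
\text{if a long path is fed at $\xi$, then it is clear at $\xi$ and }D(\xi-L)=L .
\end{equation}

We now show by induction that
\begin{center}
$g_e^-(\xi)\le r_e$ for almost every $\xi$ at which no long path through $e$ is
fed.
\end{center}
At such times $g_e^+(\xi)\le\rho_e$. This holds by definition if $e$ leaves $s$,
and by the induction hypothesis otherwise. If $\rho_e\ge c_e$, the claim is just
$g_e^-\le c_e$. Let $\rho_e<c_e$. By~\eqref{eq:long}, almost every time at which
$e$ is busy is a time at which no long path through $e$ is fed. So
$y_e'\le\rho_e-c_e<0$ a.e.\ where $y_e>0$. The queue starts empty, so $e$ is never
busy, and $g_e^-(\xi)=g_e^+(\xi)\le\rho_e=r_e$ at the times in question.

Finally, for almost every $\theta<T$ with $D(\theta)<L$, no long path is fed at
$\theta+L$, by~\eqref{eq:long}. Summing over $\delta^-(t)$ proves (ii).\qed
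\end{proof}

\begin{lemma}\label{lem:over}
If $D(\beta)>L\ge\tmin$, then $\mu>C(L)$ on a subset of $(-\infty,\beta)$ of
positive measure.
\end{lemma}

\begin{proof}
Let $\alpha$ be the last time before $\beta$ with $D(\alpha)=L$. Then $D>L$ on
$(\alpha,\beta+\varepsilon)$ for some $\varepsilon>0$. By Lemma~\ref{lem:key}(i),
$\nu\ge C(L)>0$ a.e.\ on $(\alpha+L,\beta+L+\varepsilon)$. Since
$l(\beta)>\beta+L$, equation~\eqref{eq:fifo} gives
\[
U(\beta)-U(\alpha)=A(l(\beta))-A(\alpha+L)>C(L)(\beta-\alpha).\tag*{\qed}
\]
\end{proof}

\begin{proposition}\label{prop:block}
Let the inflow of a BPA $B$ settle at $\bmu$, and let $L=\lambda(B,\bmu)$. If
$L<\infty$, then $D\le L$ everywhere, $D(\theta)=L$ for all large $\theta$, and
$\nu$ settles at $\bmu$. If $L=\infty$, then $D$ is unbounded.
\end{proposition}

\begin{proof}
Let $L<\infty$. As $\mu\le\bmu\le C(L)$, Lemma~\ref{lem:over} gives $D\le L$.
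Hence
\[
h(\theta):=A(\theta+L)-U(\theta)=A(\theta+L)-A(l(\theta))\ge0,
\]
and $h(\theta)>0$ implies $D(\theta)<L$. Lemma~\ref{lem:key}(ii), together with
$h'=0$ a.e.\ on $\{h=0\}$, shows that a.e.
\[
\nu(\theta+L)\le C(L-)<\bmu\ \text{ if }h(\theta)>0,\qquad
\nu(\theta+L)=\mu(\theta)\ \text{ if }h(\theta)=0 .
\]
In particular $\nu\le\bmu$. For large $\theta$, the derivative
$h'(\theta)=\nu(\theta+L)-\mu(\theta)$ is below a negative constant a.e.\ where
$h>0$. So $h$ reaches zero and stays there. From then on
$\nu(\theta+L)=\mu(\theta)$, so $\nu$ settles at $\bmu$. Consequently $A$ is
eventually strictly increasing, and $h(\theta)=0$ gives $l(\theta)=\theta+L$ for
large $\theta$.

If $L=\infty$, then $\max C<\bmu$. A bound $D<L'$ would give $\nu\le\max C$ by
Lemma~\ref{lem:key}(ii), and hence $U(\theta)\le(\theta+L')\max C$ for
$\theta\ge0$. This contradicts $U(\theta)/\theta\to\bmu$.\qed
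\end{proof}

\subsection{Flows in Chains of BPAs}\label{sub:chain}

In a chain, every path from $s$ to a vertex $v$ of $B_i$ passes through
$s_{i-1}$. So $l_v=l_v^{B_i}\circ l_{s_{i-1}}$, where $l_v^{B_i}$ is the label
computed within $B_i$. Since $l_{s_{i-1}}$ is onto, a Nash flow on the chain
restricts to a Nash flow on each $B_i$, whose inflow for $i>1$ is the arrival rate
of $B_{i-1}$. If $D_i$ is the latency of this restriction, then
\begin{equation}\label{eq:sum}
D(\theta)=\sum_{i=1}^kD_i\bigl(l_{s_{i-1}}(\theta)\bigr).
\end{equation}

\begin{theorem}\label{thm:noBP}
Let $G$ be a chain of BPAs whose inflow settles at $\bmu$. Every Nash flow on $G$
has social cost $\lambda(G,\bmu)$. In particular, $G$ does not admit Braess's
paradox for this inflow.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:block} to $B_1,B_2,\dots$ in turn. As long as the
thresholds are finite, the inflow of the next block settles at $\bmu$. If all are
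finite, the $i$th term of~\eqref{eq:sum} is always at most $\lambda(B_i,\bmu)$ and
equals it for large $\theta$. Otherwise the first block with infinite threshold
has unbounded latency, and so does $G$. This proves the formula. It applies to
every $s$-$t$ subgraph as well, so~\eqref{eq:sub} excludes the paradox.\qed
\end{proof}

\begin{remark}
In~\cite{CDW} the social cost is written as $\tau(G,c,\bmu)$. This is the length
of the last path used when $\bmu$ units of static flow are routed greedily, always
along shortest paths with spare capacity. It equals $\lambda(G,\bmu)$, as follows.
In a BPA, induction on~\eqref{eq:rec} shows that a static flow that respects
capacities and uses only paths of length at most $L$ has value at most $C(L)$. If
a static flow saturates an edge on every such path, its value is at least $C(L)$,
by the induction in Lemma~\ref{lem:key}(i) with ``saturated'' in place of
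``busy''. So after $m$ units have been routed greedily, the shortest path with
spare capacity has length $\min\{L\mid C(L)>m\}$. In a chain the routing is greedy
in each block and these lengths add. For $m$ just below $\bmu$ their sum is
$\lambda(G,\bmu)$.
\end{remark}

\subsection{Flows in Other Networks}

For constant inflow, the next theorem follows from~\cite{MLS} and
Lemma~\ref{lem:fork}. The proof below covers every inflow that settles, and it
does not compute the equilibrium.

\begin{theorem}\label{thm:BP}
Suppose that $G$ is not a chain of BPAs and that the inflow settles. Then there
are $c$, $\tau$, an $s$-$t$ subgraph $H$ and a number $K$ such that every Nash
flow on $H$ has social cost $K$, while every Nash flow on $G$ has larger social
cost.
\end{theorem}

\begin{proof}
Choose the unit of flow so that $\bmu=3$. By Lemma~\ref{lem:fork}, $G$ contains a
fork $Q,R,S$. The fork contains exactly three $s$-$t$ paths: $Q$, the path $Q_R$
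that makes the detour $R$, and the path $Q_S$ that makes the detour $S$. Let $n$
be the number of edges of $Q$. Since $U(\theta)/\theta\to3$, we can fix $K>0$ with
\[
3K-U(K)<\theta_0:=K/(3n).
\]
Let $e_1$ and $e_2$ be the edges of $Q$ into and out of $u$, and let $e_3$ and
$e_4$ be the first edges of $R$ and $S$. Set $c_{e_1}=2$ and $c_{e_2}=c_{e_3}=1$,
and give all other edges capacity $3$. Give $e_3$ and $e_4$ length $K$, the other
edges of the fork length $0$, and all edges outside the fork length $2K$.

The subgraph $H=Q_R\cup Q_S$ is a chain of BPAs. One block consists of two
parallel paths of length $K$ with capacities $1$ and $2$. Any other block is an
edge of length $0$ and capacity $3$. By Theorem~\ref{thm:noBP}, the social cost on
$H$ is $K$.

Suppose that a Nash flow on $G$ has $D(\theta)\le K$ for all $\theta\ge0$. By
Lemma~\ref{lem:ccl}, for almost every $\theta$ the flow $x'(\theta)$ decomposes
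into flows on active $s$-$t$ paths, which we call \emph{used} at $\theta$. These
have length at most $K$, so they are among $Q$, $Q_R$ and $Q_S$. Hence
\[
x_{e_1}=x_{e_2}+x_{e_4},\qquad x_{e_1}+x_{e_3}=U,\qquad x_e\le U\ \text{ for all }e .
\]
If $Q_R$ or $Q_S$ is used at $\theta$, then $D(\theta)=K$ and the particle leaving
at $\theta$ does not wait anywhere on that path.

For $\theta\ge0$, each edge $e=vv'$ of $Q$ has
$z_e(l_v(\theta))\le x_e(\theta)\le3\theta$, capacity at least $1$ and length $0$.
So $D(\theta)\le3n\theta$, and neither $Q_R$ nor $Q_S$ is used before $\theta_0$.

Let $p$ be the head of $e_3$. At the times when $Q_R$ is used we have
$l_p(\theta)=\theta+K$, and thus a.e.\ $x_{e_3}'\le c_{e_3}l_p'=1$. As
$3\theta-U(\theta)$ is nondecreasing, it follows for $\theta_0\le\theta\le K$ that
\[
2\,l_u(\theta)\ge F_{e_1}^-(l_u(\theta))=x_{e_1}(\theta)
\ge U(\theta)-(\theta-\theta_0)>2\theta .
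\]
Using $Q_S$ requires $l_u(\theta)=\theta$, so $Q_S$ is not used up to time $K$.
Therefore $x_{e_2}(K)=x_{e_1}(K)>2K$, and $Q$ is used at some $\theta\le K$ with
$x_{e_2}(\theta)>2K$. Since $c_{e_2}=1$, the label of the head of $e_2$ exceeds
$2K$ at this $\theta$. As $Q$ is active, $l(\theta)>2K\ge\theta+K$, a
contradiction.\qed
\end{proof}

Theorems~\ref{thm:noBP} and~\ref{thm:BP} and Lemma~\ref{lem:fork} give the
characterization. Piecewise constancy is assumed in it only so that Nash flows are
known to exist.

\begin{theorem}\label{thm:main}
Fix a piecewise-constant inflow that settles, for example a nondecreasing one with
a positive maximum. The following are equivalent:
\begin{itemize}
\item[(a)] $G$ does not admit Braess's paradox for this inflow;
\item[(b)] $G$ is a chain of BPAs;
\item[(c)] none of $M_1,M_2,M_3$ is a topological minor of $G$.
\end{itemize}
\end{theorem}

\section{Monotonicity Conjecture}\label{sec:mono}

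A \emph{ramp ending at $T$} is an inflow of positive volume $U(T)$ that is
nondecreasing on $(-\infty,T)$ and zero afterwards. Let $\mu_1$ and $\mu_2$ be
ramps of equal volume ending at $T_1$ and $T_2$. Following~\cite{CDW}, we say that
$\mu_1$ \emph{dominates} $\mu_2$ if $\mu_1\ge\mu_2$ on $(-\infty,T_1)$. In that
case $T_1\le T_2$, since the volumes are equal and $\mu_1$ is positive just before
$T_1$.

We first recover from Lemma~\ref{lem:key} the evolution of the latency in a BPA,
which was found in~\cite{CDW} for piecewise-constant ramps.

\begin{lemma}\label{lem:ramp}
Consider a Nash flow on a BPA whose inflow is a ramp ending at $T$. For almost
every $\theta<T$,
\[
l'(\theta)=\max\Bigl\{1,\frac{\mu(\theta)}{C(D(\theta))}\Bigr\},\qquad
\nu(l(\theta))=\min\{\mu(\theta),C(D(\theta))\}\ge C(D(\theta)-).
\]
Moreover, $\nu$ is a ramp of the same volume ending at $l(T)$.
\end{lemma}

\begin{proof}
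We first show that $D$ is nondecreasing on $(-\infty,T]$. Otherwise there is
$\beta\le T$ with $D(\beta)<L:=\max_{\theta\le\beta}D(\theta)$. Let $\alpha$ be the
last time before $\beta$ with $D(\alpha)=L$. Apply Lemma~\ref{lem:over} at time
$\alpha$, with a level slightly below $L$. It shows that $\mu$ exceeds $C(L-)$
before $\alpha$, and hence throughout $(\alpha,\beta)$. But~\eqref{eq:fifo} and
Lemma~\ref{lem:key}(ii) give
\[
U(\beta)-U(\alpha)\le A(\beta+L)-A(\alpha+L)\le C(L-)(\beta-\alpha),
\]
a contradiction.

So $l'\ge1$ a.e.\ on $(-\infty,T)$. There $l$ is bi-Lipschitz, and it preserves
null sets in both directions. Differentiating~\eqref{eq:fifo} gives
$\nu(l(\theta))\,l'(\theta)=\mu(\theta)$ a.e., so $\nu(l(\theta))\le\mu(\theta)$.

Next apply Lemma~\ref{lem:key} at the time $l(\theta)-L$, for all rational $L$. If
$L<D(\theta)$, this time is later than $\theta$, so its label exceeds $l(\theta)$
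and (i) applies. If $L>D(\theta)$, it is earlier than $\theta$ and (ii) applies.
Letting $L$ tend to $D(\theta)$ from both sides, we obtain a.e.
\[
C(D(\theta)-)\le\nu(l(\theta))\le C(D(\theta)).
\]
If $C$ is continuous at $D(\theta)$, then $\nu(l(\theta))=C(D(\theta))$. The other
times form finitely many level sets of $D$, on which a.e.\ $l'(\theta)=1$ and
$\nu(l(\theta))=\mu(\theta)$. The stated formulas follow in both cases. They show
that $\nu$ is nondecreasing before $l(T)$. By~\eqref{eq:fifo}, $A=U(T)$ from time
$l(T)$ on.\qed
\end{proof}

\begin{theorem}\label{thm:mono}
Let $G$ be a chain of BPAs, and let the ramp $\mu_1$ dominate the ramp $\mu_2$.
For any Nash flows with these inflows, the arrival rates $\nu_1$ and $\nu_2$ are
ramps, and $\nu_1$ dominates $\nu_2$.
\end{theorem}

\begin{proof}
The conclusion has the same form as the hypothesis, so it suffices to treat one
BPA. Let $l_j$ and $D_j$ belong to the flow with inflow $\mu_j$. The functions
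$l_1$ and $l_2$ agree at very negative times. By Lemma~\ref{lem:ramp},
$l_2'\le l_1'$ a.e.\ on the part of $(-\infty,T_1)$ where $l_2>l_1$. Hence
$l_2\le l_1$ on $(-\infty,T_1]$.

We must show that $\nu_1(\xi)\ge\nu_2(\xi)$ for almost every $\xi<l_1(T_1)$. We may
assume $\xi<l_2(T_2)$, since $\nu_2$ vanishes later. Write
$\xi=l_1(\theta_1)=l_2(\theta_2)$ with $\theta_j<T_j$. Then $\theta_1\le\theta_2$.
If $\theta_1=\theta_2$, the two latencies are equal, and the formula for $\nu$ in
Lemma~\ref{lem:ramp} gives the claim. Otherwise $D_1(\theta_1)>D_2(\theta_2)$, and
\[
\nu_1(\xi)\ge C(D_1(\theta_1)-)\ge C(D_2(\theta_2))\ge\nu_2(\xi).\tag*{\qed}
\]
\end{proof}

The makespan of a flow is the time at which its arrival ramp ends. Of two constant
inflows with the same volume, the faster one dominates the slower.

\begin{corollary}
On a chain of BPAs, a dominating ramp has no larger makespan. In particular, the
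monotonicity conjecture holds on these networks.
\end{corollary}

\section{Conclusion}\label{sec:con}

Both theorems of~\cite{CDW} follow from the two bounds on the arrival rate in
Lemma~\ref{lem:key}. That lemma depends on each edge of a BPA having a single
continuation to the sink, which allows one clock per edge. A general
series-parallel network has no such clocks, and the monotonicity conjecture is
still open for that class~\cite{DPRS}.

\begin{thebibliography}{99}

\bibitem{Braess}
Braess, D.: \"Uber ein Paradoxon aus der Verkehrsplanung. Unternehmensforschung
12, 258--268 (1968)

\bibitem{CDW}
Chen, X., Deng, X., Wang, C.: Network topology that excludes Braess's paradox and
maintains monotonicity in flows over time. arXiv:2609.32738 (2026)

\bibitem{CCL}
Cominetti, R., Correa, J., Larr\'e, O.: Dynamic equilibria in fluid queueing
networks. Operations Research 63(1), 21--34 (2015)

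\bibitem{CCO}
Cominetti, R., Correa, J., Olver, N.: Long-term behavior of dynamic equilibria in
fluid queuing networks. Operations Research 70(1), 516--526 (2022)

\bibitem{CCOo}
Correa, J., Cristi, A., Oosterwijk, T.: On the price of anarchy for flows over
time. Mathematics of Operations Research 47(2), 1394--1411 (2022)

\bibitem{DPRS}
Dahlmeier, N., Paschmanns, P., Ritter, L., Skorupinski, R.: Optimizing the
steady-state travel time of Nash flows over time with capacity increases.
arXiv:2611.12486 (2026)

\bibitem{FF}
Ford, L.R., Fulkerson, D.R.: Constructing maximal dynamic flows from static flows.
Operations Research 6(3), 419--433 (1958)

\bibitem{HHS}
Hall, A., Hippler, S., Skutella, M.: Multicommodity flows over time: efficient
algorithms and complexity. Theoretical Computer Science 379(3), 387--404 (2007)

\bibitem{KS}
Koch, R., Skutella, M.: Nash equilibria and the price of anarchy for flows over
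time. Theory of Computing Systems 49(1), 71--97 (2011)

\bibitem{LT}
Le Boudec, J.-Y., Thiran, P.: Network Calculus. LNCS, vol.~2050. Springer (2001)

\bibitem{MLS}
Macko, M., Larson, K., Steskal, \v{L}.: Braess's paradox for flows over time.
Theory of Computing Systems 53(1), 86--106 (2013)

\bibitem{Vickrey}
Vickrey, W.S.: Congestion theory and transport investment. American Economic
Review 59(2), 251--260 (1969)

\end{thebibliography}
\end{document}
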